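\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\H{{\mathcal H}}
\def\Hb{\overline{\mathcal H}}
\def\Mb{\overline{\mathcal M}}
\def\Eb{\overline{\mathbb E}}
\def\Pic{{\rm Pic}}
\def\dh{\delta_{\rm hor}}
\def\dd{\delta_{\rm deg}}

\begin{document}
\title[Tau function and integral relations]{Tau function and integral relations on moduli of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Korotkin--Zograf formula for the Hodge class is established with integer coefficients on the compactification of every stratum of holomorphic 1-differentials, and is completed to a full set of relations. For each connected component of each stratum, the subgroup of the Picard group generated by the Hodge class, the tautological classes and the boundary divisors is shown to be torsion free, and its presentation is found. This gives the least single-valued power of the Bergman tau function on every stratum. The original formula is shown to hold in every characteristic other than 2, and a different formula is derived in characteristic 2.
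\end{abstract}

\maketitle

\section{Introduction}

The projectivized Hodge bundle over the moduli space of curves is stratified by the multiplicities of zeroes of a differential. Each stratum carries the Bergman tau function $\tau_B$ of \cite{KK}, a multivalued function that in genus 1 is the square of the Dedekind eta function. Korotkin and Zograf \cite{KZ} computed the divisor of $\tau_B^{24}$ for differentials with simple zeroes and obtained the relation
\begin{equation}
\lambda=\frac{g-1}{4}\psi+\frac1{24}\dd+\frac1{12}\delta_0+\frac18\sum_{j=1}^{[g/2]}\delta_j
\label{kz}
\end{equation}
in the rational Picard group of the projectivized Hodge bundle over $\Mb_g$. For the other strata they left undetermined both the boundary term and the power of the tau function that is single-valued.

Over $\Q$ the picture has since been completed. An algebraic proof of (\ref{kz}) is given in \cite{C1}, and Chen, Costantini and M\"oller \cite{CCM} extended the formula to the multi-scale compactification of any stratum. The boundary divisors there are linearly independent \cite{DG}, and Chen \cite{C3} has recently determined the strata on which $\psi$ is not a torsion class. Less is known over $\Z$. The closest results are those of Tosteson \cite{T}, who computed the Picard groups of strata with many unlabeled simple zeroes, and of Boissy \cite{B}, who found the connected components of strata with a separatrix marked at each zero.

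Here we find all integral relations between the Hodge class, the tautological classes and the boundary divisors, on every connected component of every stratum in every genus $g\ge2$. Apart from the hyperelliptic components and sixteen components in genus at most 5, they are generated by an integral form of (\ref{kz}), one relation for each zero, and one half-integral combination of the latter. The exceptional components are treated as well. It follows that the least single-valued power of $\tau_B$ is either $12M$ or $6M$, where $M$ is the least common multiple of the cone angles divided by $2\pi$, and we say when each case occurs. We use the rational results of \cite{DG,C3}. We do not determine the whole Picard group, which can contain other classes \cite{C3}.

The paper is organized as follows. Section 2 collects the necessary facts about the strata and their boundary. In Section 3 we construct the tau function algebraically and compute its divisor (Theorem~\ref{tau}). Section 4 contains the main result, the presentation of the tautological part of the Picard group (Theorem~\ref{main}). In Section 5 we determine the single-valued powers of $\tau_B$ (Theorem~\ref{power}). In Section 6 we extend (\ref{kz}) to positive characteristic, where its coefficients change at the prime 2 (Theorem~\ref{charp}).

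\section{Strata of holomorphic 1-differentials}

Fix $g\ge2$ and positive integers $\mu=(m_1,\dots,m_n)$ with sum $2g-2$. Put
$$k_i=m_i+1,\qquad \kappa_\mu=\frac1{12}\sum_{i=1}^n\Big(k_i-\frac1{k_i}\Big).$$
The {\em stratum} of type $\mu$ parametrizes smooth curves $C$ with distinct labeled points $x_1,\dots,x_n$ and a differential $\omega$, taken up to a factor, with divisor $(\omega)=\sum m_ix_i$. We denote by $\H$ one of its connected components. All moduli spaces are understood as stacks, defined over $\C$ until Section 6, and $\Pic$ is the group of algebraic line bundles.

The components were classified in \cite{KoZ}, and labeling the zeroes does not change the classification \cite{B}. The strata $(2g-2)$ and $(g-1,g-1)$ each have a {\em hyperelliptic} component, on which $2x_1$, respectively $x_1+x_2$, moves in a pencil. For $g=2$ there are no others. For $g\ge3$ there is exactly one non-hyperelliptic component if some $m_i$ is odd. If all $m_i$ are even, the non-hyperelliptic components are distinguished by the parity of $h^0(\frac12(\omega))$. The stratum $(2)$ is odd. Both parities occur for $g\ge3$, the even components in genus 3 being the hyperelliptic ones. The group $S$ of permutations of the labels that preserve $\mu$ acts on $\H$, and $\H/S$ is a component of the space considered in \cite{KZ}.

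Let $\Hb$ be the closure of $\H$ in the projectivized moduli space of multi-scale differentials \cite{BCGGM}. It is a smooth proper Deligne--Mumford stack with normal crossing boundary and with a map to $\Mb_{g,n}$. Let $\pi:{\mathcal C}\to\Hb$ be the pullback of the universal curve, $K$ its relative dualizing sheaf, and $\E=\pi_*K$ the Hodge bundle. The lines spanned by $\omega$ extend to a subbundle $L\subset\E$. Put $L_i=x_i^*K$, and denote by $\lambda,\psi,\psi_i$ the classes of $\det\E,\,L,\,L_i$.

The irreducible boundary divisors are of two kinds (see \cite{BCGGM} or \cite{CCM}). Take a disc with parameter $t$ in a chart of $\Hb$, transversal to such a divisor at a general point, and a generator $\omega$ of $L$ over this disc.

For a {\em horizontal} divisor the central fiber is irreducible with one node $uv=t$. The limit of $\omega$ has simple poles at the node and zeroes of order $m_i$ at $x_i$. We denote the sum of the horizontal divisors by $\dh$.

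For a {\em vertical} divisor $D$ the components of the central fiber are divided into upper and lower ones. Each node $e$ joins an upper component to a lower one and carries an integer $p_e\ge1$. Its equation is $uv=t^{\ell_D/p_e}$, where $\ell_D={\rm lcm}(p_e)$. The differential $\omega$ has a non-zero limit on each upper component, and $t^{-\ell_D}\omega$ has a non-zero limit on each lower one. These limits have order $m_i$ at $x_i$, orders $p_e-1$ and $-p_e-1$ at the upper and lower branches of $e$, and no other zeroes or poles. We denote by $I_D$ the set of $i$ such that $x_i$ lies on a lower component. Conversely, any two smooth curves joined at a single node, with differentials of this form, give a point of a vertical divisor of some component of the stratum, provided the pointed curve is stable. Sums over $D$ will always run over the irreducible vertical divisors of $\Hb$.

We call $\H$ {\em nonvarying} if it is hyperelliptic or appears in the following table, and {\em varying} otherwise. In particular, every non-hyperelliptic component with $g\ge6$ is varying. The numbers $a_i$ will be explained in Section 4.
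$$
\begin{array}{l|c|c||l|c|c}
\H&(a_i)&\Lambda&\H&(a_i)&\Lambda\\ \hline
(4)^{\rm odd}&3&8/5&(2,1,1)&1,1,0&11/6\\
(2,2)^{\rm odd}&1,1&5/3&(5,1)&6,0&2\\
(6)^{\rm odd}&6&13/7&(3,3)^{\rm nonhyp}&3,1&2\\
(4,2)^{\rm odd}&3,1&29/15&(3,2,1)&3,1,0&25/12\\
(2,2,2)^{\rm odd}&1,1,1&2&(5,3)&6,1&9/4\\
(8)^{\rm odd}&10&19/9&(6)^{\rm even}&7&2\\
(6,2)^{\rm odd}&6,1&46/21&(4,2)^{\rm even}&4,1&32/15\\
(3,1)&3,0&7/4&(8)^{\rm even}&11&20/9
\end{array}
$$
For $(2g-2)^{\rm hyp}$ we put $a_1=(g-1)^2$ and $\Lambda=g^2/(2g-1)$. For $(g-1,g-1)^{\rm hyp}$ we put $(a_1,a_2)=(g(g-1)/2,0)$ and $\Lambda=(g+1)/2$. In all cases
\begin{equation}
\Lambda=1+\sum_{i=1}^n\frac{a_i}{k_i}.
\label{Lam}
\end{equation}
We will use three known results.

\begin{itemize}
\item[(A)] The irreducible boundary divisors of $\Hb$ are linearly independent in $H^2(\Hb,\Q)$ (\cite{DG}, Proposition A.1).
\item[(B)] If $\H$ is varying, then $\psi\ne0$ in $\Pic(\H)\otimes\Q$ (\cite{C3}, Theorem 1.1 and Corollary 1.4; the list for $g\le5$ comes from \cite{CM,YZ}).
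\item[(C)] The closure in $\Hb$ of a Teichm\"uller curve meets the horizontal boundary and no vertical divisor. If $\H$ is nonvarying, then on this curve the ratio $\deg\lambda/\deg\psi$, that is, the sum of the Lyapunov exponents, equals $\Lambda$ \cite{CM,YZ,EKZ}.
\end{itemize}

\begin{lemma}\label{unit}
Any two nowhere vanishing algebraic sections of a line bundle on $\H$ differ by a constant factor.
\end{lemma}

\begin{proof}
The divisor of their ratio is supported on the boundary of $\Hb$, and so is zero by (A). Since $\Hb$ is proper and connected, the ratio is constant.
\end{proof}

On the component $(g-1,g-1)^{\rm hyp}$ the hyperelliptic involution extends to the stable limits, preserves $L$ and interchanges $x_1$ and $x_2$. Therefore, on this component every $I_D$ contains both labels or neither. For the other components we need the following divisors.

\begin{lemma}\label{exist}
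Let $\H$ be non-hyperelliptic and $n\ge2$.\\
(i) If $m_i\ge2$, there is a vertical divisor with $I_D=\{i\}$ and $\ell_D=m_i-1$.\\
(ii) If $\mu$ has more than two odd entries, then for any $i\neq j$ there is a vertical divisor with $I_D=\{i,j\}$ and $\ell_D=m_i+m_j+1$.
\end{lemma}

\begin{proof}
(i) We bubble a handle, as in \cite{KoZ}. The upper component is a curve of genus $g-1$ with a differential $\omega'$ whose divisor is $(m_i-2)y+\sum_{j\ne i}m_jx_j$. The lower component is an elliptic curve with two points $x_i,q$ such that $x_i-q$ has order exactly $m_i$. It carries a differential with divisor $m_i(x_i-q)$. Gluing $y$ to $q$, we get a point of a vertical divisor with the required $I_D$ and $\ell_D$. By the remark above, this divisor does not belong to a hyperelliptic component. This suffices if some $m_j$ is odd.

Let all $m_j$ be even. Parity is additive on curves of compact type \cite{Co}, and $h^0(\frac{m_i}2(x_i-q))=0$, so the nearby differentials have the parity of $\omega'$. For $g\ge4$ this parity can be prescribed. For $g=3$ both $\H$ and $\omega'$ are odd.

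(ii) Here the stratum is connected. Take a differential of genus $g$ in which $x_i$ and $x_j$ are replaced by one zero of order $m_i+m_j$, and attach at this zero a rational lower component containing $x_i$ and $x_j$.
\end{proof}

\section{Tau function and its divisor}

We start with two auxiliary sections. If $\omega=(cz^{m_i}+\dots)dz$ in a local parameter at $x_i$, then $\omega\mapsto c\,(dz)^{k_i}$ is a well-defined homomorphism $c_i:L\to L_i^{k_i}$. It does not vanish on $\H$. By the description of the boundary, it vanishes to order $\ell_D$ along $D$ if $i\in I_D$, and along no other divisor. Hence in $\Pic(\Hb)$ we have the relation of Sauvaget \cite{S} (see also \cite{CMZ}):
\begin{equation}
k_i\psi_i-\psi=\sum_{D:\ i\in I_D}\ell_D\,D,\qquad i=1,\dots,n.
\label{Ri}
\end{equation}
One combination of these relations can be divided by 2. This is an algebraic counterpart of the parity invariant of \cite{B}.

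\begin{lemma}\label{sigma}
The product $\prod c_i^{m_i}$ is the square of a section $\sigma$ of $L^{1-g}\otimes\bigotimes L_i^{m_ik_i/2}$. A transposition of two zeroes of the same order $m$ multiplies $\sigma$ by $(-1)^m$. In $\Pic(\Hb)$ we have
\begin{equation}
\sum_{i=1}^n\frac{m_ik_i}{2}\,\psi_i-(g-1)\psi=\sum_D\Big(\frac{\ell_D}2\sum_{i\in I_D}m_i\Big)D.
\label{Rs}
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\sum m_ix_i$. Over $\H$, the direct image of $0\to\pi^*L\to K\to K|_Z\to0$ is an $S$-equivariant exact sequence of vector bundles
$$0\to L\to\E\to\pi_*(K|_Z)\to L\otimes\E^*\to\O\to0.$$
It gives an equivariant isomorphism $L^{g-1}\cong\det\pi_*(K|_Z)$. The bundle $\pi_*(K|_Z)$ is the direct sum of $n$ bundles of ranks $m_i$, the $i$-th of which is filtered with quotients $L_i,L_i^2,\dots,L_i^{m_i}$. Its determinant is therefore $\bigotimes L_i^{m_ik_i/2}$, and this identification acquires the sign $(-1)^m$ when two summands of rank $m$ are interchanged. We get a nowhere vanishing section $\sigma$ on $\H$ with the stated symmetry. By Lemma~\ref{unit} it can be scaled so that $\sigma^2=\prod c_i^{m_i}$, and its divisor is then the right-hand side of (\ref{Rs}).
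\end{proof}

The next theorem is the integral form of the formula of \cite{KZ} and \cite{CCM}. Like the earlier algebraic proofs, its proof rests on Mumford's relation between $\kappa_1$ and $\lambda$.

\begin{theorem}\label{tau}
In $\Pic(\Hb)$ we have
\begin{equation}
12\lambda+\sum_{i=1}^n\psi_i-(2g-2+n)\psi=\dh+\sum_D\ell_D\Big(\sum_{i\in I_D}k_i-\sum_e\Big(p_e-\frac1{p_e}\Big)\Big)D,
\label{Rt}
\end{equation}
where $e$ runs over the nodes of a general curve in $D$. The section $\tau$ of the left-hand side whose divisor is the right-hand side is $S$-invariant.
\end{theorem}

\begin{proof}
We use the Deligne pairing $\langle\ ,\ \rangle$ of line bundles on ${\mathcal C}$ (\cite{ACG}, Chapter XIII). Put $K'=K(x_1+\dots+x_n)$. In the integral Picard group of $\Mb_{g,n}$ one has $\langle K',K'\rangle=12\lambda+\sum\psi_i-\delta$, where $\delta$ is the total boundary (loc.\ cit.). The equations of the nodes show that $\delta$ pulls back to $\dh+\sum_D\big(\sum_e\ell_D/p_e\big)D$.

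The universal differential is a section of $K'\otimes\pi^*L^{-1}$ with divisor $\sum k_ix_i+V$, where $V$ is a Cartier divisor lying over the vertical boundary. Over a disc transversal to $D$, it is $\ell_D$ times the sum of the lower components. The bundles $\langle K',\O(x_i)\rangle=x_i^*K'$ are trivialized by the residue, so by bilinearity
$$\langle K',K'\rangle=(2g-2+n)\psi+\langle K',\O(V)\rangle.$$
The canonical section of $\O(V)$ trivializes the last bundle over $\H$. The order of this trivialization along $D$ is the intersection number of $K'$ with $V$ over a transversal disc. Counting the zeroes and poles of the limit differentials, we see that $K'$ has total degree $\sum_{i\in I_D}k_i-\sum_ep_e$ on the lower components. This proves (\ref{Rt}).

To check the invariance, let $Z_m$ be the sum of the zeroes of order $m$, an \'etale multisection over $\H/S$. Mumford's isomorphism on ${\mathcal M}_g$ gives on $\H/S$
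$$(\det\E)^{12}\cong\langle K,K\rangle\cong L^{2g-2}\otimes\bigotimes_m{\rm Norm}(K|_{Z_m})^m.$$
Its pullback to $\H$ is an invariant nowhere vanishing section of the bundle of class $12\lambda-(2g-2)\psi-\sum m_i\psi_i$. The product of this section with $c_1\cdots c_n$ is invariant, and is proportional to $\tau$ by Lemma~\ref{unit}.
\end{proof}

Let us compare $\tau$ with the Bergman tau function. Multiplying $\tau_B$ by the wedge product of the normalized holomorphic differentials, we regard it as a multivalued nowhere vanishing section of $\det\E\otimes L^{-\kappa_\mu}$.

\begin{lemma}\label{berg}
On $\H$ we have $\tau_B^{12}={\rm const}\cdot\tau\prod_ic_i^{-1/k_i}$.
\end{lemma}

\begin{proof}
The explicit formula of \cite{KK} (see \cite{KZ}, Section 3) has the form
\begin{equation}
\tau_B^{24}=\Theta\cdot\prod_{i<j}E(x_i,x_j)^{4m_im_j}\prod_iE(\zeta,x_i)^{-8(g-1)m_i}.
\label{kk}
\end{equation}
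Here $\zeta$ is an auxiliary point, and the factor $\Theta$ is the same for all strata and stays holomorphic when zeroes merge. The prime form $E$ is evaluated at $x_i$ in a parameter $\zeta_i$ with $\omega=d(\zeta_i^{k_i})$. Denote by $\tau_0$ the expression (\ref{kk}) for differentials with simple zeroes. By \cite{KZ} it extends to a holomorphic section of $(\det\E)^{24}\otimes L^{6-6g}$ on the projectivized Hodge bundle over $\Mb_g$, and is therefore algebraic.

In an \'etale neighborhood of a point of type $\mu$ in the Hodge bundle, choose an algebraic fiber coordinate $z_i$ near each $x_i$, and use it to regard $c_i$ as a function. Let $P$ be the right-hand side of (\ref{kk}) evaluated in the $z_i$ instead of the $\zeta_i$. Since $E$ has weight $-1/2$ in each argument, (\ref{kk}) has weight $2m_i^2$ at $x_i$. Hence $\tau_B^{24}={\rm const}\cdot P\prod c_i^{-2m_i^2/k_i}$.

For a nearby differential $\omega=f(z_i)dz_i$, the zero $x_i$ splits into $m_i$ zeroes with coordinates $y_a$. Put $\Delta_i=\prod_{a<b}(y_a-y_b)^2$; this is a regular function. As the zeroes merge, the prime forms between them contribute $\Delta_i^2(1+o(1))$ to $\tau_0$. The change of parameters contributes
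$$\prod_a\frac2{f'(y_a)}={\rm const}\cdot\Delta_i^{-1}c_i^{-m_i}(1+o(1)).$$
Thus $\tau_0/\prod\Delta_i$ is regular, and its restriction to $\H$ is $\rho={\rm const}\cdot P\prod c_i^{-m_i}$. The dependence of $\Delta_i$ on $z_i$ shows that $\rho$ is an algebraic section of $(\det\E)^{24}\otimes L^{6-6g}\otimes\bigotimes L_i^{m_i(m_i-1)}$. Eliminating $P$, we get
$$\tau_B^{24}={\rm const}\cdot\Big(\rho\prod c_i^{2-m_i}\Big)\prod c_i^{-2/k_i}.$$
The expression in parentheses is a nowhere vanishing algebraic section of the same bundle as $\tau^2$. It remains to apply Lemma~\ref{unit}.
\end{proof}

\begin{remark}
Eliminating the $\psi_i$ from (\ref{Rt}) over $\Q$ gives the formula of \cite{CCM}:
$$12(\lambda-\kappa_\mu\psi)=\dh+\sum_D\ell_D\Big(\sum_{i\in I_D}\Big(k_i-\frac1{k_i}\Big)-\sum_e\Big(p_e-\frac1{p_e}\Big)\Big)D.$$
For $\mu=(1,\dots,1)$ the coefficient of $D$ is 1 when two zeroes collide, and 3 when two zeroes fall into a separating node. The map to the projectivized Hodge bundle has ramification index 2 along these divisors, so we recover (\ref{kz}).
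\end{remark}

\section{Relations in the Picard group}

On a nonvarying component there is one more relation. It comes from the filtration of the Hodge bundle used in \cite{YZ} over Teichm\"uller curves (for the rational statement on $\H$ see \cite{C2}). What matters for us is that $\lambda$ enters it with coefficient $\pm1$.

\begin{lemma}\label{wlem}
If $\H$ is nonvarying, then in $\Pic(\Hb)$
\begin{equation}
\psi+\sum_{i=1}^na_i\psi_i-\lambda=W,
\label{Rw}
\end{equation}
where $W$ is an effective divisor supported on the boundary. At least one horizontal divisor does not occur in $W$. Moreover, $\Lambda\neq\kappa_\mu$.
\end{lemma}

\begin{proof}
We will find a chain of divisors $0=A_0<A_1<\dots<A_{2g-2}=(\omega)$ such that each $h^0(K-A_s)$ is constant on $\H$. Then the $\E_s=\pi_*K(-A_s)$ form a filtration of $\E$ by subbundles over $\H$, ending with $L$. If $A_s=A_{s-1}+x_i$ and $x_i$ has multiplicity $j$ in $A_s$, then $\E_{s-1}/\E_s$ is either zero or is mapped isomorphically to $L_i^j$ by the leading coefficient. Taking determinants gives an isomorphism $w:\det\E\to L\otimes\bigotimes L_i^{a_i}$ over $\H$. The chains below produce the values of $a_i$ listed in Section 2.

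For $(2g-2)^{\rm hyp}$ take the multiples of $x_1$. The non-zero quotients are $L_1,L_1^3,\dots,L_1^{2g-3}$. For $(g-1,g-1)^{\rm hyp}$ add $x_1$ and $x_2$ alternately. The non-zero quotients are $L_1,L_1^2,\dots,L_1^{g-1}$.

Suppose that $A=\sum\alpha_ix_i\le(\omega)$ is effective of degree $g-1$ and has $h^0(A)=1$ everywhere on $\H$. Then by Riemann--Roch any chain through $A$ will do, and $a_i=\alpha_i(\alpha_i+1)/2$. For the seven odd components take $A=\frac12(\omega)$. By Clifford's theorem, $h^0(A)\ge3$ would force $g=5$ and $A$ to be a sum of two fibers of a hyperelliptic map. This is impossible for $A=3x_1+x_2$, and for $A=4x_1$ it happens only on the hyperelliptic component.

For the remaining nine components define a divisor $G$ of degree $g-2$ as follows. Put $G=\sum[m_i/2]x_i$ for the six components with odd entries, and $G=\frac12(\omega)-x_1$ for the three even ones. We claim that $h^0(G)=1$. This is clear for $g=3$. For $g\geq 4$, let $f$ be a non-constant function with polar divisor $Q\le G$, so that $\deg Q\ge2$. If $\deg Q=2$ and $\mu$ is $(3,3)$, $(6)$ or $(8)$, we are on a hyperelliptic component. The other possibilities are
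$$
\begin{array}{c|c|c|c|c}
\mu&(5,1)&(3,2,1),\ (4,2)&(8)&(5,3)\\ \hline
Q&2x_1&x_1+x_2&3x_1&2x_1,\quad 2x_1+x_2,\quad x_1+x_2
\end{array}
$$
In the very last case $f^4\omega$, and in all other cases $f^3\omega$, has a single pole, and this pole is simple. This contradicts the residue theorem and proves the claim.

Each of the six components has exactly two zeroes of odd order. Let $x$ be the first of them. If $f\in H^0(G+x)$ is not in $H^0(G)$, then $f^2\omega$ has a simple pole at $x$ and no other pole, which is impossible. So we can take $A=G+x$.

On the three even components $h^0(\frac12(\omega))=2$ by parity and Clifford's theorem. Take a chain through $G$, $G+x_1$ and $G+2x_1=(\omega)-G$. The values of $h^0(K-A_s)$ at these divisors are $2,2,1$, and they determine all the other values. The steps up to $G$ give non-zero quotients, and the only further one is $L_1^{m_1/2+1}$. This completes the construction of $w$.

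At the generic point of a boundary divisor, the sheaves $\pi_*K(-A_s)$ are saturated in $\E$ and so are still subbundles. The last of them is $L$, and the leading coefficient maps are regular. Hence the divisor $W$ of $w$ is effective.

Let $T$ be the closure of a Teichm\"uller curve in $\H$, for instance one generated by a square-tiled surface. By (C) and (\ref{Ri}) we have $T\cdot\psi_i=(T\cdot\psi)/k_i$, so $T\cdot W=0$ by (C) and (\ref{Lam}). Therefore a horizontal divisor that meets $T$ does not occur in $W$. Finally, (\ref{Rt}) gives $12(\Lambda-\kappa_\mu)\,T\cdot\psi=T\cdot\dh>0$.
\end{proof}

The divisor $W$ is uniquely determined by (\ref{Rw}), in view of (A). We do not compute its multiplicities, which will not be needed.

Let $F$ be the free abelian group on the symbols $\lambda,\psi,\psi_1,\dots,\psi_n$ and the irreducible boundary divisors. Denote by $R_i$, $R_\sigma$, $R_\tau$, $R_w\in F$ the differences between the left and right sides of (\ref{Ri}), (\ref{Rs}), (\ref{Rt}), (\ref{Rw}). Note that $R_\sigma=\frac12\sum m_iR_i$.

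On the component $(g-1,g-1)^{\rm hyp}$ we have $R_1-R_2=g(\psi_1-\psi_2)$. Here the relation
\begin{equation}
\psi_1=\psi_2
\label{Rh}
\end{equation}
holds in $\Pic(\Hb)$. Indeed, the involution gives an isomorphism $L_2\to L_1$ over $\H$. Its $g$-th power is proportional to $c_1/c_2$, whose divisor is zero.

\begin{lemma}\label{sat}
Let $b=(b_1,\dots,b_n)\in\Q^n$, and suppose that $\sum b_iR_i$ has integer coefficients. If $\H$ is not $(g-1,g-1)^{\rm hyp}$, then $b\in\Z^n$ or $b\in\frac12\mu+\Z^n$. On $(g-1,g-1)^{\rm hyp}$, the element $\sum b_iR_i$ is an integer combination of $R_2$ and $\psi_1-\psi_2$.
\end{lemma}

\begin{proof}
The assumption means that
$$k_ib_i\in\Z\ \text{ for all } i,\qquad\sum_{i=1}^nb_i\in\Z,\qquad\ell_D\sum_{i\in I_D}b_i\in\Z\ \text{ for all } D.$$
This settles the case $n=1$. On $(g-1,g-1)^{\rm hyp}$ it suffices to write $b_1R_1+b_2R_2=(b_1+b_2)R_2+gb_1(\psi_1-\psi_2)$.

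In the remaining cases $(k_i-2)b_i\in\Z$ for all $i$. This is trivial for $m_i=1$, and follows from Lemma~\ref{exist}(i) for $m_i\ge2$. Hence $2b_i\in\Z$. If $m_i$ is even, then $k_i$ is odd, and so $b_i\in\Z$.

It remains to show that $b_i+b_j\in\Z$ whenever $m_i$ and $m_j$ are odd and $i\neq j$. If these are the only odd entries, this follows from $\sum b_i\in\Z$. Otherwise Lemma~\ref{exist}(ii) shows that an odd multiple of $b_i+b_j\in\frac12\Z$ is an integer.
\end{proof}

We are ready to prove the main theorem.

\begin{theorem}\label{main}
Let $\H$ be any connected component of a stratum of holomorphic 1-differentials of genus $g\ge2$. The subgroup of $\Pic(\Hb)$ generated by $\lambda,\psi,\psi_1,\dots,\psi_n$ and the irreducible boundary divisors is torsion free. The relations between these generators are exactly the integer combinations of\\
(i) (\ref{Rt}), (\ref{Ri}) and (\ref{Rs}), if $\H$ is varying, in particular if it is non-hyperelliptic and $g\ge6$;\\
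(ii) the same relations and (\ref{Rw}), if $\H$ is nonvarying and is not $(g-1,g-1)^{\rm hyp}$;\\
(iii) the relations in (ii) and (\ref{Rh}), if $\H$ is $(g-1,g-1)^{\rm hyp}$.\\
Deleting the boundary terms gives a presentation of the subgroup of $\Pic(\H)$ generated by $\lambda,\psi,\psi_1,\dots,\psi_n$.
\end{theorem}

\begin{proof}
Let ${\mathcal R}$ be the kernel of $F\to\Pic(\Hb)$, and let ${\mathcal R}_0$ be the subgroup generated by the listed relations. We have shown that ${\mathcal R}_0\subset{\mathcal R}$.

Let us check that ${\mathcal R}\subset{\mathcal R}_0\otimes\Q$. Subtracting rational multiples of $R_\tau$ and the $R_i$, we reduce any relation to one that involves only $\psi$ and boundary divisors. If $\H$ is varying, the coefficient of $\psi$ vanishes by (B). If $\H$ is nonvarying, the same reduction turns $R_w$ into $(\Lambda-\kappa_\mu)\psi$ plus boundary terms, so we can eliminate $\psi$ by Lemma~\ref{wlem}. In both cases the remaining relation between boundary divisors is zero by (A).

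Next we check that $F\cap({\mathcal R}_0\otimes\Q)={\mathcal R}_0$. An element of the left side has the form $aR_\tau+cR_w+\sum b_iR_i$ with rational $a,c,b_i$, where the term $cR_w$ is absent in the varying case. Take a horizontal divisor, choosing it outside $W$ in the nonvarying case. Its coefficient is $-a$, so $a\in\Z$. The coefficient of $\lambda$ is $12a-c$, so $c\in\Z$. Then $\sum b_iR_i$ has integer coefficients, and it belongs to ${\mathcal R}_0$ by Lemma~\ref{sat}.

Thus ${\mathcal R}={\mathcal R}_0$, and $F/{\mathcal R}$ is torsion free. The last assertion holds because the kernel of $\Pic(\Hb)\to\Pic(\H)$ is generated by the boundary divisors.
\end{proof}

\begin{remark}
On the open component $(4)^{\rm odd}$ the theorem gives $\psi=5\psi_1$, $\lambda=8\psi_1$ and the group $\Z/72$. On $(3,1)$ it gives $\psi_2=2\psi_1$, $\psi=4\psi_1$, $\lambda=7\psi_1$ and the group $\Z/63$. This agrees with \cite{LM}, where these spaces are identified with the complements of the $E_6$ and $E_7$ discriminants in weighted projective spaces. With coprime weights these discriminants have degrees 72 and 63.
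\end{remark}

\section{Powers of the tau function}

Let $s$ be an integer. We say that $\tau_B^s$ is {\em single-valued} on $\H$ (or on $\H/S$) if $s\kappa_\mu\in\Z$ and a branch of $\tau_B^s$ is a global section of $(\det\E)^s\otimes L^{-s\kappa_\mu}$ on that space.

Call $\mu$ {\em balanced} if it has odd entries and the numbers $k_i$ with odd $m_i$ all contain the prime 2 to the same power. Put $M={\rm lcm}(k_1,\dots,k_n)$ and
\begin{align*}
N&=\begin{cases}6M&\text{if $\mu$ is balanced},\\12M&\text{otherwise},\end{cases}\\
N'&=\begin{cases}6M&\text{if $\mu$ is balanced and its odd entries are distinct},\\12M&\text{otherwise}.\end{cases}
\end{align*}

\begin{theorem}\label{power}
(i) For every component $\H$, the power $\tau_B^s$ is single-valued on $\H$ if and only if $N$ divides $s$, and on $\H/S$ if and only if $N'$ divides $s$.\\
(ii) If $\H$ is varying, the relations between $\lambda$ and $\psi$ are exactly the integer multiples of $N\lambda=N\kappa_\mu\psi$ in $\Pic(\H)$, and of $N'\lambda=N'\kappa_\mu\psi$ in $\Pic(\H/S)$. In particular, on the corresponding space of non-projectivized differentials the bundle $\det\E$ has order exactly $N$ if the zeroes are labeled, and $N'$ if they are not.
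\end{theorem}

\begin{proof}
(i) Put $a=s/12$ and $b_i=a/k_i$. By Lemma~\ref{berg}, $\tau_B^s={\rm const}\cdot\tau^a\prod c_i^{-b_i}$. If this is single-valued on $\H$, then its orders along the boundary divisors are integers, so $aR_\tau-\sum b_iR_i$ has integer coefficients. A horizontal divisor gives $a\in\Z$, and then Lemma~\ref{sat} gives
\begin{equation}
b\in\Z^n\quad\text{or}\quad b\in\tfrac12\mu+\Z^n.
\label{alt}
\end{equation}
This also holds on $(g-1,g-1)^{\rm hyp}$, because there $b_1=b_2$ and both $2b_1$ and $gb_1$ are integers. Conversely, if $a\in\Z$ and (\ref{alt}) holds, then $\tau_B^s$ is proportional to
$$\tau^a\prod c_i^{-b_i}\qquad\text{or}\qquad\tau^a\sigma^{-1}\prod c_i^{m_i/2-b_i},$$
respectively, with integer exponents. It is thus single-valued on $\H$.

The first alternative in (\ref{alt}) means that $M$ divides $a$. The second one differs from it only when $\mu$ has odd entries. It then says that each $2a/k_i$ is an integer of the same parity as $m_i$. This happens exactly when $\mu$ is balanced and $a$ is an odd multiple of $M/2$, which proves the claim for $\H$.

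By Theorem~\ref{tau}, the first of the two sections above is $S$-invariant. By Lemma~\ref{sigma}, the second one is invariant exactly when no two odd entries of $\mu$ are equal. This proves the claim for $\H/S$.

(ii) The stated relations hold by (i). Suppose that $s\lambda=s'\psi$. Since $\lambda=\kappa_\mu\psi$ in $\Pic(\H)\otimes\Q$, we have $s'=s\kappa_\mu$ by (B). By Lemma~\ref{unit}, the $12M$-th power of a trivializing section is proportional to $\tau_B^{12Ms}$. So the section is proportional to a branch of $\tau_B^s$, and (i) applies. Finally, the non-projectivized space is the complement of the zero section in $L$, and its Picard group is obtained by setting $\psi=0$.
\end{proof}

For instance, $N'=24$ for $\mu=(1,\dots,1)$, so the power used in \cite{KZ} is the least possible one. We also get $N'=72$ for $\mu=(2,1,\dots,1)$ with $g\ge3$, $N'=12(2g-1)$ for $\mu=(2g-2)$, and $N'=36$ for $\mu=(5,1)$.

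\section{Positive characteristic}

We return to the projectivized Hodge bundle $\P(\Eb_g)\to\Mb_g$, now over an arbitrary algebraically closed field $\Bbbk$. Let $\delta_0,\dots,\delta_{[g/2]}$ be the pullbacks of the boundary divisors of the stack $\Mb_g$, and let $\delta$ be their sum. Let $\dd$ be the closure, with reduced structure, of the locus of differentials with a multiple zero on smooth curves.

\begin{theorem}\label{charp}
For every $g\ge2$ the following relation holds in $\Pic(\P(\Eb_g))$:
\begin{align*}
24\lambda&=(6g-6)\psi+\dd+2\delta_0+3\sum_{j=1}^{[g/2]}\delta_j&&\text{if }\ {\rm char}\,\Bbbk\ne2,\\
12\lambda&=(3g-3)\psi+\dd+\delta_0+2\sum_{j=1}^{[g/2]}\delta_j&&\text{if }\ {\rm char}\,\Bbbk=2.
\end{align*}
\end{theorem}

\begin{proof}
The role of the tau function is played by a discriminant. Removing a subset of codimension at least 2, we may assume that the curve has at most one node, and that the zero scheme $Z$ of $\omega$ is finite and has length at most 2 at the node. Then ${\mathcal A}=\pi_*\O_Z$ is a locally free algebra of rank $2g-2$. \'Etale locally it is a product of algebras each defined by one monic polynomial.

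We have $\O(-Z)=\pi^*L\otimes K^{-1}$. By Serre duality and Mumford's relation, which is valid over $\Z$ (\cite{M}, Theorem 5.10), $\det R\pi_*K^{-1}=13\lambda-\delta$. Hence
$$-\det{\mathcal A}=12\lambda-\delta-(3g-3)\psi.$$
The discriminant $\Delta$ of ${\mathcal A}$ is a section of $(\det{\mathcal A})^{-2}$ that vanishes where the fiber of $Z$ is not reduced. In characteristic 2 the discriminant of a polynomial with roots $y_a$ is the square of the symmetric function $\prod_{a<b}(y_a+y_b)$. Square roots being unique, $\Delta$ is then the square of a global section of $(\det{\mathcal A})^{-1}$. Put $\nu=2$ in characteristic 2 and $\nu=1$ otherwise. It suffices to prove that the divisor of $\Delta$ is $\nu(\dd+\sum_{j\ge1}\delta_j)$.

On an irreducible curve of arithmetic genus at least 2 with at most one node, we have $h^0(x)=1$ for all smooth points $x$. We also have $h^0(2x)=1$ for all but finitely many of them, because the curve is not rational and so a degree 2 map to the line is separable. By a dimension count, a general differential has only simple zeroes. Thus $\Delta$ vanishes neither identically nor along $\delta_0$.

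Consider now a curve $C_1\cup C_2$ with a separating node, and a differential $(\omega_1,\omega_2)$ such that neither $\omega_1$ nor $\omega_2$ vanishes at the node. Over the completed local ring of the base the node has the equation $xy=t$, where $t=0$ defines $\delta_j$, and
$$\omega=\big(r+x\alpha(x)+y\beta(y)\big)\frac{dx}x,\qquad\alpha=\alpha_0+\alpha_1x+\dots,\quad\beta=\beta_0+\beta_1y+\dots,$$
with invertible $\alpha_0,\beta_0$. Here $r=0$. Indeed, over any Artinian quotient we can complete the part of the family supported on the punctured curve $C_1$ by the disc with coordinate $x$. This gives a smooth proper curve on which $\omega$ has a single pole, with residue $r$.

Near the node $Z$ is therefore given by $y=\varphi_1x+\varphi_2x^2+\dots$, where
$$\varphi_1=-\frac{\alpha_0}{\beta_0},\qquad\varphi_2=-\frac{\alpha_1\beta_0^2+\beta_1\alpha_0^2}{\beta_0^3}.$$
Substituting this into $xy=t$, we find that the corresponding factor of ${\mathcal A}$ is defined by $x^2+px+q$, with $p\equiv t\varphi_2/\varphi_1^2$ and $q\equiv-t/\varphi_1$ modulo $t^2$. Its discriminant $p^2-4q$ is $t^\nu$ times a unit, provided that $\varphi_2$ is invertible when $\nu=2$.

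This last condition holds for a general choice of $C_1$, $\omega_1$ and the point on $C_1$, whatever the data on $C_2$. Indeed, a general curve is ordinary, so $\omega_1=\alpha(x)dx$ is not locally exact. In characteristic 2 this means that $d\alpha/dx$ is not identically zero, and so $\alpha_1\ne0$ at a general point. Then $\varphi_2\ne0$ after a general rescaling of $\omega_1$. We conclude that $\Delta$ has order $\nu$ along $\delta_j$ for $j\ge1$.

The multiplicity of each component of $\dd$ is a positive multiple of $\nu$, and it remains to bound it by $\nu$. For $g=2$, any differential on a smooth curve can be written, up to a factor, as $(x-c)dx/(2y+h(x))$ on $y^2+h(x)y=f(x)$. Then $\Delta=h(c)^2+4f(c)$ up to a unit. Vary the constant term of $f$ if $\nu=1$, and that of $h$ if $\nu=2$. This gives an arc through any such point of $\dd$ along which $\Delta$ has order $\nu$, as required.

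For $g\ge3$ the divisor $\dd$ is irreducible. To see this, consider the triples $(C,x,[\omega])$ with $C$ smooth and $\omega\in H^0(K-2x)$. They are cut out by two equations in the universal curve, so each component of this locus has dimension at least $4g-5$. The part where $h^0(2x)=1$ is a projective bundle over an open subset of ${\mathcal M}_{g,1}$, and is irreducible. The rest lies over hyperelliptic curves and has dimension at most $(2g-1)+(g-2)<4g-5$.

It is thus enough to examine one point of $\dd$. Attach a general pair $(C_1,\omega_1)$ of genus $g-2$ to a genus 2 differential with a double zero, away from the zeroes. Near the resulting point $\Delta$ is a unit times $t^\nu d$, where $d$ is the discriminant of the factor of ${\mathcal A}$ at the double zero. Along the genus 2 arc constructed above, which now lies in the divisor $t=0$, the function $d$ has order $\nu$. Hence the divisor of $d$ is supported on $\dd$ and has multiplicity at most $\nu$. This completes the proof.
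\end{proof}

\begin{thebibliography}{BCGGM}

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba, P.~Griffiths, {\em Geometry of algebraic curves, Vol.~II}, Springer, 2011.

\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, {\em The moduli space of multi-scale differentials}, arXiv:1910.13492.

\bibitem[B]{B} C.~Boissy, {\em Moduli space of meromorphic differentials with marked horizontal separatrices}, Algebr. Geom. Topol. {\bf 20} (2020).

\bibitem[C1]{C1} D.~Chen, {\em Strata of abelian differentials and the Teichm\"uller dynamics}, J. Mod. Dyn. {\bf 7} (2013).

\bibitem[C2]{C2} D.~Chen, {\em Nonvarying, affine, and extremal geometry of strata of differentials}, Math. Proc. Cambridge Philos. Soc. {\bf 176} (2024).

\bibitem[C3]{C3} D.~Chen, {\em Nonvarying and varying strata of Abelian differentials}, arXiv:2612.17279.

\bibitem[CCM]{CCM} D.~Chen, M.~Costantini, M.~M\"oller, {\em On the Kodaira dimension of moduli spaces of Abelian differentials}, arXiv:2204.11943.

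\bibitem[CM]{CM} D.~Chen, M.~M\"oller, {\em Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus}, Geom. Topol. {\bf 16} (2012).

\bibitem[Co]{Co} M.~Cornalba, {\em Moduli of curves and theta-characteristics}, in: Lectures on Riemann surfaces, World Scientific, 1989.

\bibitem[CMZ]{CMZ} M.~Costantini, M.~M\"oller, J.~Zachhuber, {\em The Chern classes and Euler characteristic of the moduli spaces of Abelian differentials}, Forum Math. Pi {\bf 10} (2022).

\bibitem[DG]{DG} P.~Devkota, S.~Grushevsky, {\em Non-trivial and non-tautological cohomology of strata of differentials}, with an appendix joint with D.~Chen and M.~M\"oller, arXiv:2602.22353.

\bibitem[EKZ]{EKZ} A.~Eskin, M.~Kontsevich, A.~Zorich, {\em Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES {\bf 120} (2014).

\bibitem[KK]{KK} A.~Kokotov, D.~Korotkin, {\em Tau-functions on spaces of Abelian differentials and higher genus generalizations of Ray--Singer formula}, J. Differential Geom. {\bf 82} (2009).

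\bibitem[KoZ]{KoZ} M.~Kontsevich, A.~Zorich, {\em Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. {\bf 153} (2003).

\bibitem[KZ]{KZ} D.~Korotkin, P.~Zograf, {\em Tau function and moduli of differentials}, Math. Res. Lett. {\bf 18} (2011); arXiv:1003.2173.

\bibitem[LM]{LM} E.~Looijenga, G.~Mondello, {\em The fine structure of the moduli space of abelian differentials in genus 3}, Geom. Dedicata {\bf 169} (2014).

\bibitem[M]{M} D.~Mumford, {\em Stability of projective varieties}, Enseign. Math. {\bf 23} (1977).

\bibitem[S]{S} A.~Sauvaget, {\em Cohomology classes of strata of differentials}, Geom. Topol. {\bf 23} (2019).

\bibitem[T]{T} P.~Tosteson, {\em Stable homology of strata of abelian differentials}, arXiv:2603.24563.

\bibitem[YZ]{YZ} F.~Yu, K.~Zuo, {\em Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents}, J. Mod. Dyn. {\bf 7} (2013).

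\end{thebibliography}

\end{document}
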